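# Phase-imprinted vortices in a confined Bose–Einstein condensate: angular momentum enforces a $k^{-1}$ spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vortices imprinted on the ground state of the three-dimensional Gross–Pitaevskii (GP) equation in an isotropic harmonic trap. These states have infinite energy. We prove that they evolve globally and that, away from multiples of the half period, the energy in the cloud grows at most logarithmically. In the Thomas–Fermi limit, an imprint with angular momentum $\mathcal L\neq0$ keeps a macroscopic length of quantized vortex line for stretched-exponentially long times. Its smoothed incompressible spectrum is asymptotically at least $\frac52\hbar|\mathcal L|/(mR^2k)$ throughout the range between the cloud radius $R$ and the core size, up to logarithmic margins. The constant is optimal. A Kolmogorov range can then have only polylogarithmic width, and decay into phonons requires $\mathcal L=0$. For rotating bundles of $N$ vortices we show that a Kolmogorov range ends by $kR\sim N^{3/2}$, and that this exponent is optimal.

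## 1 Introduction

The energy spectrum is the usual test for turbulence in a quantum fluid. Kolmogorov's law $k^{-5/3}$ is read as a cascade, while $k^{-1}$ marks the Vinen regime, in which individual vortex lines dominate.$^{1,2}$ In a trapped condensate the two are hard to tell apart, because the cloud is not much larger than a vortex core.

Zamora-Zamora, Adame-Arana and Romero-Rochín$^{3}$ simulated five phase-imprinted vortex configurations and sorted the late states into two classes. In the first, vortices survive and the spectrum is close to $k^{-5/3}$ over less than a decade, which they suggested reflects a scaling law. In the second, phonons dominate and the spectrum rises with $k$. Later simulations of a few imprinted vortices found $k^{-1}$ instead and raised the question of the crossover to Kolmogorov's regime.$^{4}$ Vinen turbulence has since been observed in a gas.$^{5}$ These spectral results are numerical or phenomenological. The rigorous theory of vortex lines in a trap$^{6,7,8}$ relates their length to the total energy and angular momentum, but does not say at which wavenumbers the energy lies.

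In this work we decide the question in the limit of a large cloud, for the exact GP evolution of such imprints. If the imprint carries angular momentum, vortices survive and the spectral exponent is $-1$. No assumption is made on reconnections, sound emission or ergodicity. We also bound the spectrum of vortex-free states and determine how wide a Kolmogorov range $N$ vortices can support.

Our main tool is the mean square circulation around circles. Its relation to the spectrum is known for homogeneous flows,$^{9}$ and its proportionality to the loop area in quantum turbulence was found numerically and explained by a dilute-vortex model in Ref. 10. Here we obtain a sharp inequality valid for every wave function. The estimates on single circles follow standard Ginzburg–Landau arguments.$^{11}$ The factor $5/2$ is the one in the critical rotation frequency of a straight vortex,$^{12}$ and the associated isoperimetric problem for curves was studied in Ref. 7. To handle infinite energy we adapt the data-splitting method of Refs. 13 and 14.

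## 2 The trapped quantum fluid and its circulation

In units $\hbar=m=\omega=1$, the GP equation is
$$i\partial_t\psi=-\tfrac12\nabla^2\psi+\tfrac12r^2\psi+g|\psi|^2\psi,\qquad \int|\psi|^2=1 .$$
Let $R=(15g/4\pi)^{1/5}$ be the Thomas–Fermi radius, and let $\varepsilon=R^{-2}\le1/2$, the ratio of the healing length to $R$. With $y=\vec r/R$ and $\psi=R(2g)^{-1/2}\Psi$,
$$i\partial_t\Psi=H\Psi+\frac{|\Psi|^2\Psi}{2\varepsilon},\qquad H=-\frac\varepsilon2\nabla^2+\frac{|y|^2}{2\varepsilon},\qquad \int|\Psi|^2=\frac{8\pi}{15}. \tag{1}$$

Put $a=1-|y|^2$ and $a_\pm=\max(\pm a,0)$, and let $B$ be the unit ball. With $j=\mathrm{Im}(\bar\Psi\nabla\Psi)$, the energy and angular momentum are $\mathcal E=\int e$ and $L=\int y\times j$, where
$$e=\tfrac12|\nabla\Psi|^2+\frac{(|\Psi|^2-a_+)^2}{4\varepsilon^2}+\frac{a_-|\Psi|^2}{2\varepsilon^2}. \tag{2}$$
Up to a factor, $\mathcal E$ differs from the usual energy by a multiple of the mass and a constant. Solutions of finite energy are global$^{15}$ and conserve $\mathcal E$ and $L$. The angular momentum per atom is $(15/8\pi)\hbar L$. We write $L_B=\int_By\times j$, and $C,c$ for positive constants.

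**The spectrum.** Fix an observed region $O\supseteq B$. Let $w=j/|\Psi|$ be the density-weighted velocity$^{16}$ in $O$, with $w=0$ outside $O$ and where $\Psi=0$. Note that $|w|\le|\nabla\Psi|$. With the unitary Fourier transform, the incompressible spectrum is
$$E(k)=\frac1{2k^2}\int_{|q|=k}|q\times\hat w(q)|^2\,dS,\qquad \int_0^\infty E\,dk\le\int_Oe. \tag{3}$$

Let $\Gamma_n[w](y)$ be the circulation of $w$ around the circle of centre $y$, radius $h$ and unit normal $n$. Denoting the average over $n$ by $\langle\cdot\rangle$, we define
$$S(h)=\frac1{2\pi^2h^2}\Big\langle\int\Gamma_n[w]^2\,dy\Big\rangle .$$
Let $\alpha$ be the angle between $n$ and $q$. By Stokes' theorem,
$$\hat\Gamma_n=i\,n\cdot(q\times\hat w)\,\frac{2\pi hJ_1(kh\sin\alpha)}{k\sin\alpha}.$$
Averaging $|n\cdot(q\times\hat w)|^2$ over the azimuth of $n$ gives $\frac12\sin^2\alpha\,|q\times\hat w|^2$. Hence
$$S(h)=\int_0^\infty\Phi(kh)E(k)\,dk,\qquad \Phi(x)=2\int_0^{\pi/2}J_1^2(x\sin\alpha)\sin\alpha\,d\alpha. \tag{4}$$
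Since $\int_0^\infty J_1^2\,dx/x=1/2$ and $J_1^2\le C\min(x^2,1/x)$,
$$\int_0^\infty\Phi\,\frac{dx}x=1,\qquad 0\le\Phi\le C\min(x^2,1/x). \tag{5}$$
Thus $S(h)$ is $kE(k)$ smoothed around $k=1/h$. Vinen's law means that $S$ is constant, and Kolmogorov's law means $S\propto h^{2/3}$.

**The vortex length.** Let $B_\delta=\{a>\delta\}$ and $h\le\delta/30$. On a circle centred at $y\in B_\delta$, the function $a$ differs from $a(y)$ by at most $3h\le a(y)/10$. If $\Psi\in H^1(B)$, it is absolutely continuous on almost every circle. Call a circle *good* if $|\Psi|\ge\sqrt a/2$ on it. Let $d(y,n)$ be the integer winding number of $\Psi$ on a good circle, and set $d=0$ on the others. We define
$$\ell(h)=\frac2{\pi h^2}\Big\langle\int_{B_\delta}a\,|d|\,dy\Big\rangle. \tag{6}$$
This is the density-weighted vortex length at resolution $h$. The normalization reflects that the circles linking a straight line fill a mean volume $\pi h^2/2$ per unit length.

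## 3 Imprinted excitations, surviving vortices, and their spectra

Let $\eta>0$ be the ground state of (1). We consider the initial states
$$\Psi_0=\eta\,e^{i\Theta},\qquad \Theta=\sum_jQ_j\theta_j. \tag{7}$$
The sum is finite, the $Q_j$ are integers, and $\theta_j$ is the polar angle about a straight line $\gamma_j$ or the poloidal angle about a circle $\gamma_j$. The curves are fixed in the variable $y$. This covers all five excitations of Ref. 3. Since $a_+y=-\nabla(a_+^2)/4$, the Thomas–Fermi angular momentum of the imprint is
$$L_0=\int a_+\,y\times\nabla\Theta=\frac\pi2\sum_jQ_j\int_{\gamma_j}a_+^2\,d\vec l. \tag{8}$$

The density in (7) does not vanish on the vortices, so the energy is infinite. For these states we take $O=\{|y|<2\}$. For states of finite energy, $O$ may be all of space.

**Theorem 1.** *Equation (1) with the datum (7) has a global solution, unique in the class given in Sec. 3.2. There is a constant $C_\Theta$, independent of $\varepsilon$ and $t$, with the following property. For $t\notin\pi\mathbb Z$ put*
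$$F=C_\Theta\log\frac{2+|t|}{\varepsilon|\sin t|},\qquad \delta=F^{-2}. \tag{9}$$
*Then at time $t$, for every $h$ with $\varepsilon F^6\le h\le F^{-6}$,*
$$\tfrac52|L_0|-CF^{-1/2}\;\le\;\pi\ell(h)\;\le\;S(h)+CF^{-1/2},\qquad S(h)\le CF. \tag{10}$$
*For a solution of finite energy, (10) holds at all times, with $L_0=L$ and any $F\ge\max(3,\mathcal E)$. In this statement the constant $5/2$ cannot be increased.*

We first prove an inequality at a fixed time (3.1) and then control the evolution (3.2). We next treat states with angular momentum (3.3), states without vortices (3.4), bundles of many vortices (3.5), and the five excitations of Ref. 3 (3.6).

### 3.1 Quantized circulation and the spectrum

**Proposition 2.** *Let $\int_Oe\le F$ with $F\ge1$. Suppose $0<\delta\le1/2$, $h\le\delta/30$ and $\lambda:=\varepsilon/(h\delta^{3/2})\le1$. Then, with an absolute constant $C$,*
$$\tfrac52|L_B|-C\Delta\le\pi\ell(h)\le S(h)+C\Delta,\qquad \Delta=\sqrt{F\delta}+\frac{\sqrt{Fh}+Fh}{\delta}+F\sqrt\lambda. \tag{11}$$

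*Proof.* All circles are centred in $B_\delta$. Put
$$v=\frac w{\sqrt a},\qquad m=\frac{|\Psi|}{\sqrt a},\qquad \Lambda(y,n)=\varepsilon\delta^{-3/2}\oint e\,dl .$$
By Fubini's theorem and (2),
$$\int_{B_\delta}\Lambda\,dy\le2\pi\lambda h^2F,\qquad |\nabla\Psi|\,\big||\Psi|^2-a\big|\le\sqrt2\,\varepsilon e\quad\text{in }B. \tag{12}$$

*Step 1: single circles.* On a good circle, $\Psi=|\Psi|e^{i\phi}$ and $v=m\nabla\phi$ with $m\ge1/2$. Thus $|v-\nabla\phi|\le2|m^2-1||v|$, and (12) gives
$$\big|\Gamma_n[v]-2\pi d\big|\le C\Lambda. \tag{13}$$

On any other circle $\Lambda\ge c$. Indeed, if $m\le3/4$ on the whole circle, then $\oint e\ge ch\delta^2/\varepsilon^2$, so $\Lambda\ge c/(\lambda\delta)\ge c$. Otherwise there is an arc on which $m$ goes from $1/2$ to $3/4$ while staying between these values. Along it $|\Psi|$ changes by at least $c\sqrt\delta$, and $\big||\Psi|^2-a\big|\ge c\delta$, so (12) again gives $\Lambda\ge c$. For each $n$, the centres of these bad circles therefore fill a volume at most $C\lambda h^2F$.

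*Step 2: the spectrum bounds the length.* Every real $\Gamma$ satisfies
$$\Gamma^2\ge2\pi|\Gamma|-2\pi\,\mathrm{dist}(\Gamma,2\pi\mathbb Z).$$
This is clear for $|\Gamma|\ge2\pi$. For $x=|\Gamma|\le2\pi$ it follows from $x(2\pi-x)\le2\pi\min(x,2\pi-x)$. Together with (13), it gives $\Gamma_n[v]^2\ge4\pi^2|d|-C\Lambda$ on all circles. Hence
$$S_v:=\frac1{2\pi^2h^2}\Big\langle\int_{B_\delta}a\,\Gamma_n[v]^2\,dy\Big\rangle\ge\pi\ell-C\lambda F .$$
Moreover,
$$\big|\sqrt{a(y)}\,\Gamma_n[v]-\Gamma_n[w]\big|\le C\frac h\delta\oint|w|\,dl,$$
and $\oint|w|\,dl$ has norm at most $Ch\sqrt F$ in $L^2(dy)$. It follows that
$$\sqrt{S_v}\le\sqrt S+Ch\sqrt F/\delta. \tag{14}$$
By (3)–(5), $S\le CF$. So $S_v\le CF$ and $S_v\le S+CFh/\delta$, which proves the second inequality in (11).

*Step 3: the length bounds the angular momentum.* Choose a unit vector $\nu$ with $\nu\cdot L_B=|L_B|$, and put
$$a_\delta=(a-\delta)_+,\qquad Z=a_\delta\nu+(\nu\cdot y)y .$$
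In $B_\delta$ we have $a_\delta\le Z\cdot\nu\le|Z|\le a_\delta+|y|^2\le1$. Direct differentiation gives
$$\nabla\times(a_\delta Z)=4a_\delta\,\nu\times y+a_\delta\,\nu\times y=5a_\delta\,\nu\times y. \tag{15}$$

Let $\sigma$ be smooth, odd and nondecreasing, with $\sigma(x)=1$ for $x\ge\sqrt\delta$, $|\sigma'|\le C\delta^{-1/2}$ and $|\sigma''|\le C\delta^{-1}$. Define
$$p_n=a_\delta|Z|\,\sigma(n\cdot Z/|Z|)$$
in $B_\delta$, and $p_n=0$ elsewhere. Then $|p_n|\le a_+$ and
$$\langle n\,p_n\rangle=\vartheta\,a_\delta Z,\qquad \vartheta=\int_0^1x\sigma(x)\,dx\in\Big[\frac{1-\delta}2,\frac12\Big]. \tag{16}$$

The function $p_n$ is Lipschitz, with $|\nabla p_n|\le C\delta^{-1/2}$. Because $a_\delta\le|Z|$, its second derivatives inside $B_\delta$ are at most $C/\delta$. Treating separately the shell of thickness $2h$ around $\partial B_\delta$, we get, for $|\zeta|\le h$,
$$\|\nabla p_n(\cdot-\zeta)-\nabla p_n\|_2\le C\sqrt{h/\delta}.$$

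Let $D_n$ be the disc of radius $h$ and normal $n$ about the origin. Stokes' theorem and integration by parts give, first for smooth $v$ and then by density,
$$\int p_n\Gamma_n[v]\,dy=\int_{D_n}d\zeta\int v(y)\cdot\big(\nabla p_n(y-\zeta)\times n\big)\,dy .$$
On the region involved, $\|v\|_2^2\le CF/\delta$. Removing the shift $\zeta$ and using (15) and (16),
$$\frac1{\pi h^2}\Big\langle\int p_n\Gamma_n[v]\Big\rangle=5\vartheta\int a_\delta\,v\cdot(\nu\times y)+O\big(\sqrt{Fh}/\delta\big). \tag{17}$$

Now $|L_B|=\int_B|\Psi|\,w\cdot(\nu\times y)$, while
$$0\le\sqrt a-\frac{a_\delta}{\sqrt a}\le\sqrt\delta,\qquad \int_B\big(|\Psi|-\sqrt a\big)^2\le\int_B\big||\Psi|^2-a\big|\le C\varepsilon\sqrt F .$$
The integral on the right of (17) is therefore $|L_B|+O(\sqrt{F\delta}+\varepsilon^{1/2}F^{3/4})$. It is also $O(\sqrt F)$, so replacing $\vartheta$ by $1/2$ costs $O(\delta\sqrt F)$. Since $\varepsilon\le\lambda$, the right side of (17) is at least $\frac52|L_B|-C\Delta$.

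On the left of (17), good circles contribute at most $\pi\ell+C\lambda F$, by (12) and (13). By Cauchy–Schwarz and Step 1, bad circles contribute at most
$$Ch^{-2}(\lambda h^2F)^{1/2}(h^2S_v)^{1/2}\le CF\sqrt\lambda .$$
This proves the first inequality in (11). ∎

### 3.2 Evolution of an imprinted state

Let $\Sigma$, $X$ and $X'$ be the spaces with norm $\|u\|_p+\|\nabla u\|_p+\||y|u\|_p$ for $p=2$, $12/5$ and $12/7$, respectively. By a solution we mean a solution of the Duhamel form of (1) in $L^{24/7}_{\rm loc}(\mathbb R;X)$. Constants in this section may depend on $\Theta$.

**Proposition 3.** *The datum (7) has a unique global solution, and $\Psi(t)-e^{-itH}\Psi_0\in\Sigma$ for all $t$. For $t\notin\pi\mathbb Z$ and $F$ as in (9),*
$$\int_{|y|<2}e(\Psi(t))\le F,\qquad |L_B(\Psi(t))-L_0|\le\varepsilon^{1/2}F. \tag{18}$$

*Proof. Step 1: the ground state.* The function
$$f=\min\big(\sqrt{a_+},\,a_+/\sqrt\varepsilon\big) \tag{19}$$
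has mass $8\pi/15-O(\varepsilon^2)$ and energy $O(\log\frac1\varepsilon)$. Normalizing it gives $\mathcal E(\eta)\le C\log\frac1\varepsilon$.

The ground state solves $-\varepsilon^2\nabla^2\eta+(\eta^2+|y|^2-\mu)\eta=0$. Multiplying by $\eta$ and using the energy bound gives $\mu\le C$, and the maximum principle gives $\eta^2\le\mu$. Comparison with $e^{-|y|}$ in the region $|y|^2\ge\mu+1$, followed by the interior gradient estimate, yields
$$\eta\le Ce^{-|y|},\qquad |\nabla\eta|\le C\varepsilon^{-2}e^{-|y|/2}.$$

We also record two consequences of (2). If $\mathcal E(U)\le F'$ with $F'\ge1$, splitting the integral at $|y|=2$ gives $\int_{|y|>1}|y|^2|U|^2\le C(\varepsilon\sqrt{F'}+\varepsilon^2F')$. Therefore
$$\|U\|_\Sigma^2\le CF',\qquad |L(U)-L_B(U)|\le C\varepsilon^{1/2}F'. \tag{20}$$

*Step 2: splitting the datum.* Let $s(y)$ be the distance to the union of the curves. Then $|\nabla\Theta|\le C/s$, and $\int_{s<x}e^{-|y|/2}dy\le Cx^2$ for $x\le1$. For $b\le\varepsilon$ put
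$$U_0=\min(1,s/b)\,\Psi_0,\qquad z_0=\Psi_0-U_0 .$$
We have $|\nabla U_0|\le|\nabla\eta|+C\eta\min(1/b,1/s)$, and the carved cores add $O(b^2/\varepsilon^2)$ to twice the potential energy of $\eta$. Also $(1+|y|)|z_0|+|\nabla z_0|\le C\varepsilon^{-2}e^{-|y|/2}s^{-1}1_{s<b}$. Integrating,
$$\mathcal E(U_0)\le C\log\tfrac1b,\qquad \|z_0\|_{X'}\le C\varepsilon^{-2}b^{1/6}.$$
Furthermore,
$$|L_B(U_0)-L_0|=\Big|\int_B(|U_0|^2-a)\,y\times\nabla\Theta\Big|\le C\varepsilon\log\tfrac1b. \tag{21}$$
Here we used the boundedness of $U_0$ where $s<\varepsilon$, and Cauchy–Schwarz elsewhere.

*Step 3: one time step.* For an interval $I\ni t_0$ of length at most one, put
$$Y=L^{24/7}(I;X),\qquad \mathcal S=C(I;\Sigma)\cap L^8(I;X),\qquad G(U)=|U|^2U/2\varepsilon .$$
There is a number $P\ge1$, bounded by a fixed power of $1/\varepsilon$, such that
$$\|e^{-itH}u\|_X\le P|\sin t|^{-1/4}\|u\|_{X'}, \tag{22}$$
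$$\|U\|_{\mathcal S}\le P\big(\|U(t_0)\|_\Sigma+\|(i\partial_t-H)U\|_{L^{8/7}(I;X')}\big), \tag{23}$$
$$\|G(U)-G(V)\|_{L^{8/7}(I;X')}\le P\big(\|U\|_Y+\|V\|_Y\big)^2\|U-V\|_Y. \tag{24}$$
The first two are the dispersive estimate from Mehler's formula and the Strichartz estimate for the admissible pair $(8,12/5)$.$^{15}$ They hold in these norms because the linear flow maps $\nabla$ and $y$ to linear combinations of each other. The third follows from Hölder's inequality and $X\subset L^{12}$. On short intervals, (23) and (24) give uniqueness.

Let $z=e^{-itH}z_0$. Since $\frac14\cdot\frac{24}7<1$, (22) gives
$$\|z\|_Y\le\beta:=CP\varepsilon^{-2}b^{1/6}$$
on every such interval. We seek $\Psi=U+z$, where
$$(i\partial_t-H)U=G(U+z),\qquad U(0)=U_0. \tag{25}$$

Suppose that $\|U(t_0)\|_\Sigma\le M$ with $M\ge1$, that $\beta\le1/(20P)$, and that $|I|=(40P^2M)^{-6}$. By Hölder's inequality, $\|U\|_Y\le|I|^{1/6}\|U\|_{\mathcal S}$. On the ball $\|U\|_{\mathcal S}\le2PM$ we thus have $\|U+z\|_Y\le1/(10P)$. By (23) and (24), the Duhamel map of (25) preserves this ball and contracts it.

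The same holds with $z=0$, which gives the finite-energy GP solution $V$ with $V(t_0)=U(t_0)$. Subtracting the two equations,
$$\|U-V\|_{\mathcal S}\le\tfrac1{25}\big(\|U-V\|_{\mathcal S}+\beta\big),\qquad\text{so}\qquad\|U-V\|_{\mathcal S}\le\beta .$$
Both $\mathcal E$ and $L$ are constant along $V$. On the ball of radius $2PM$ in $\Sigma$ they have Lipschitz constant at most $C\varepsilon^{-2}(PM)^3$. Hence $\mathcal E(U)$ and $L(U)$ change by at most $C\varepsilon^{-2}(PM)^3\beta$ on $I$.

*Step 4: iteration.* By (20) we may fix $M^2=C\log\frac1b$ so that $\mathcal E(U)\le\mathcal E(U_0)+1$ implies $\|U\|_\Sigma\le M$. As long as this holds, the total change of $\mathcal E(U)$ and $L(U)$ up to time $t$ is at most
$$C(1+|t|)\,P^{16}\varepsilon^{-4}M^9\,b^{1/6}. \tag{26}$$
Choose
$$b=\Big(\frac{\varepsilon|\sin t|}{2+|t|}\Big)^\kappa,$$
with $\kappa$ large and depending only on $\Theta$. Then (26) is at most $\varepsilon$, $\beta\le1/(20P)$, and $\|z(t)\|_X\le\varepsilon$. So the iteration reaches time $t$. By uniqueness $\Psi$ does not depend on $b$, and it is therefore global. Also $\Psi-e^{-itH}\Psi_0=U-e^{-itH}U_0\in\Sigma$.

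Finally, on $\{|y|<2\}$ we have $\|z(t)\|_{H^1}\le C\varepsilon$ and $\big\||\Psi|^2-|U|^2\big\|_2\le CM\varepsilon$. Thus the energy of $\Psi(t)$ there is at most $C\log\frac1b$, and $|L_B(\Psi)-L_B(U)|\le CM\varepsilon$. Together with (20) and (21), this gives (18) for $C_\Theta$ large. ∎

The times $t\in\pi\mathbb Z$ must be excluded. Since $e^{-i\pi H}u(y)=e^{-3\pi i/2}u(-y)$, Proposition 3 shows that the singularities of the imprint reappear every half period, up to a remainder of finite energy. This holds at every coupling, and extends the known linear refocusing$^{17}$ to these nonlinear solutions.

### 3.3 States with angular momentum

*Proof of Theorem 1.* We may assume $F\ge3$. With $\delta=F^{-2}$ and $\varepsilon F^6\le h\le F^{-6}$, the hypotheses of Proposition 2 hold, $\lambda\le F^{-3}$, and $\Delta\le CF^{-1/2}$. The range of $h$ is nonempty only if $\varepsilon\le F^{-12}$. Then $|L_B-L_0|\le CF^{-5}$, by (18) for an imprint, and by (20) and the conservation laws for a solution of finite energy. This proves (10).

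For optimality, take a vortex on the axis, $\Psi=f\min(1,s/\varepsilon)e^{i\theta}$, normalized, with $f$ from (19). It has $\mathcal E=O(\log\frac1\varepsilon)$ and $|L|\to8\pi/15$. By (3)–(5),
$$\int_0^\infty S\,\frac{dh}h\le\frac12\int|w|^2=\frac{4\pi}3\log\frac1\varepsilon+O(1).$$
The allowed range of $\log h$ has length $(1-o(1))\log\frac1\varepsilon$, and $\frac{4\pi}3=\frac52\cdot\frac{8\pi}{15}$. So no larger constant is possible. ∎

Fix now an imprint with $L_0\ne0$, and let $\varepsilon$ be small. The theorem has four consequences.

**Vortices survive.** If $(2+|t|)/|\sin t|\le\exp(c\,\varepsilon^{-1/12})$, the range of $h$ is nonempty and $\ell(h)\ge\frac5{2\pi}|L_0|-o(1)$ on it. The cloud therefore still contains quantized vortices of macroscopic total length. If the cores are smoothed so that $\mathcal E=O(\log\frac1\varepsilon)$, this holds forever.

**The spectrum is at least of Vinen strength.** Let $F^6\le K_1$ and $F^2K_1\le K_2\le\varepsilon^{-1}F^{-6}$. Integrate (10) against $dh/h$ over $F/K_2\le h\le1/(FK_1)$. By (5), each wavenumber receives weight at most one, and weight at most $C/F$ if it lies outside $[K_1,K_2]$. Since $\int E\le F$,
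$$\int_{K_1}^{K_2}E\,dk\ge\Big(\tfrac52|L_0|-CF^{-1/2}\Big)\log\frac{K_2}{F^2K_1}-C. \tag{27}$$
In physical units the leading term is the energy of the spectrum $\frac52\hbar|\mathcal L|/(mR^2k)$, where $\mathcal L$ is the total angular momentum.

**No other exponent holds over a wide range.** Suppose $E$ is within a fixed factor of $Ak^{-\alpha}$ on $[K_1,K_2]\subset[F^6,\varepsilon^{-1}F^{-6}]$, with $\alpha\neq1$ and any $A>0$. Put $W=K_2/K_1\ge2$ and $h=(K_1K_2)^{-1/2}$.

By (5), wavenumbers outside $[K_1W^{1/4},K_2W^{-1/4}]$ contribute at most $CFW^{-1/4}$ to $S(h)$. Each end octave of $[K_1,K_2]$ holds energy at most $F$, so the power law leaves at most $CFW^{-|\alpha-1|/4}$ in the central band. Since $S(h)\ge|L_0|$,
$$W\le\big(CF/|L_0|\big)^{4/\min(1,|\alpha-1|)}. \tag{28}$$
For Kolmogorov's exponent, $W\le CF^6$. When $(2+|t|)/|\sin t|$ is bounded by a power of $1/\varepsilon$, this is $O(\log^6\frac1\varepsilon)$, whereas the available range of scales is $1/\varepsilon$. The two omitted ends of the range add at most a factor $F^{12}$.

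**No dense tangle forms.** For the same times, $\int S\,dh/h\le F=O(\log\frac1\varepsilon)$. By (10), the mean of $\ell(h)$ over $\log h$ stays bounded as $\varepsilon\to0$.

### 3.4 States without vortices

Suppose that $\int_Be\le F$, and that $|\Psi|\ge\sqrt a/2$ in a fixed ball $B'$ whose closure lies in $B$. Let $\chi$ be a smooth window supported in $B'$, and let $E_\chi$ be the spectrum of $\chi w$. Then
$$E_\chi(k)\le E_1(k)+C\varepsilon^2F^2k^2,\qquad \int_0^\infty k^2E_1\,dk\le CF, \tag{29}$$
with $E_1\ge0$ and $C$ depending on $B'$ and $\chi$.

To see this, write $\Psi=|\Psi|e^{i\phi}$ with $\phi\in H^1(B')$, which is possible on a ball.$^{18}$ Then $\|\nabla\phi\|_2^2\le CF$ and
$$\chi w=\chi\sqrt a\,\nabla\phi+\chi\big(|\Psi|-\sqrt a\big)\nabla\phi .$$
The curl of the first term is $\nabla(\chi\sqrt a)\times\nabla\phi$, whose squared $L^2$ norm is at most $CF$. The second term has $L^1$ norm at most $C\varepsilon F$, which bounds its Fourier transform. Inserting both facts into (3) proves (29).

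The bound consists of a large-scale part and a branch rising as $k^2$, the shape reported for the second class in Ref. 3. An octave at $K$ holds at most $C(F/K^2+\varepsilon^2F^2K^3)$. For logarithmic $F$ and $K=\varepsilon^{-x}$ with $0<x<2/3$, this vanishes as a power of $\varepsilon$, in contrast with (27).

### 3.5 A bundle of $N$ vortices

Consider a rotating flow with $|L_B|\asymp N\gg1$ and $F\asymp N^2$, as for $N$ aligned vortices. In Proposition 2 take $\delta$ small but fixed. For a large constant $C_1$ and a small constant $c_1$, each term of $\Delta$ is then a small multiple of $N$ when $C_1\varepsilon N^2\le h\le c_1/N$. In that range,
$$S(h)\ge cN. \tag{30}$$
A Kolmogorov spectrum carrying the energy $N^2$ from the scale of the cloud has $S\asymp N^2h^{2/3}$. If $\varepsilon N^{7/2}\ll1$, (30) shows that this law must fail by $1/h\sim N^{3/2}$. In such a flow, a Kolmogorov range of width $W$ thus needs at least $cW^{2/3}$ vortices.

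The exponent $3/2$ is optimal. We construct states with $\varepsilon=N^{-4}$, $|L_B|\asymp N$ and $\mathcal E\le CN^2$ such that
$$cN^2h^{2/3}\le S(h)\le CN^2h^{2/3}\log N\qquad\text{for }h_*:=N^{-3/2}\le h\le c. \tag{31}$$

Start from the centred square of side $1/2$ in the $(y_1,y_2)$ plane. Repeatedly replace each square by its four corner squares, reduced by a factor $8$. Let $\zeta_i$ be the centres of the $N$ squares at some stage. They are separated by at least $ch_*$. For $h_*\le r\le1$, any disc of radius $r$ contains at most $CNr^{2/3}$ of them, and at least $cNr^{2/3}$ if it is centred at one. Put a unit vortex along the vertical line through each $\zeta_i$, and let
$$\Psi=f\min(1,s/\varepsilon)\,e^{i\Theta}.$$

*Upper bound.* Split the velocity field of each vortex smoothly into pieces supported at dyadic distances $r$ from it. Let $u_r$ be the sum of the pieces at distance $r$. For $r\ge ch_*$ the counting bound gives, in the plane,
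$$\|u_r\|_\infty\le CNr^{-1/3},\qquad \|u_r\|_1\le CNr,\qquad\text{hence}\qquad\|u_r\|_2\le CNr^{1/3}.$$
The same bounds hold for $r\nabla u_r$. The pieces with $r<ch_*$ lie in disjoint discs and contribute $O(N\log N)$ to the energy, cores included. Thus $\mathcal E\le CN^2$, and (8) gives $|L_B|\asymp N$.

Put $w_1=f\sum_{r>h}u_r$. Summing the geometric series and using $\|\nabla f\|_2^2\le C\log N$,
$$h^2\|\nabla w_1\|_2^2+\|w-w_1\|_2^2\le CN^2h^{2/3}\log N .$$
By (5), this bounds $S(h)$ from above.

*Lower bound.* Keep only circles with $|y_3|\le1/4$ and with $n$ within $60^\circ$ of the vertical. If such a circle misses the cores, $\Gamma_n[v]/2\pi$ is at least the number of lines within horizontal distance $h/2$ of its centre. The square of this number has planar integral at least
$$ch^2\,\#\{(i,i'):|\zeta_i-\zeta_{i'}|\le h/2\}\ge cN^2h^{8/3}.$$
Circles meeting a core have centres in an area $O(N\varepsilon h)$. They remove $O(N^3\varepsilon h)=O(h/N)$, which is negligible for $h\ge h_*$. So $S_v\ge cN^2h^{2/3}$ with $\delta=1/4$, and (14) completes the proof of (31).

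### 3.6 The five excitations of Ref. 3

By (8), a straight vortex of charge $Q$ at distance $xR$ from the centre carries angular momentum $\hbar Q(1-x^2)^{5/2}$ per atom, directed along the line. A unit ring of scaled radius $r$, centre $y_0$ and normal $n$, contained in $B$, has
$$|L_0|=2\pi^2r^2\big(1-|y_0|^2-r^2\big)\,|n\times y_0| .$$
Inserting the positions used in Ref. 3, where $g=8000$ and $R\approx6.25$, gives the following values.

| Excitation | Angular momentum per atom, in $\hbar$ | Late state reported in Ref. 3 |
|---|---|---|
| Vortex of charge 2 | 1.53 | vortices |
| Two orthogonal vortices | 1.08 | vortices |
| Tangle of four vortices | 0.81 | vortices |
| Off-centre ring | 0.07 | phonons |
| Two antiparallel vortices | 0 | phonons |

The reported classes are ordered by angular momentum. When the geometry is scaled with the cloud and $g\to\infty$, Theorem 1 proves that the first three keep their vortices and have spectral exponent $-1$. It gives the same conclusion for the ring, whose angular momentum is small but nonzero. The ring's decay into phonons is therefore an effect of finite coupling. Only the antiparallel pair is free to decay completely on these time scales.

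## 4 Final Remarks

We have shown that angular momentum controls both the survival of imprinted vortices and their spectrum. It forces a definite length of vortex line, and quantization then places a definite amount of incompressible energy at every intermediate scale. For a fixed imprint with $L_0\neq0$, the slope near $-5/3$ seen in a small cloud cannot extend over any range comparable to a power of $1/\varepsilon$ as the cloud grows.

These results have limits. Proposition 3 holds at every coupling with $\varepsilon\le1/2$, but the spectral statements are asymptotic. At $g=8000$ the range of $h$ in Theorem 1 is empty, so the theorem concerns the interpretation of the fits in Ref. 3 and does not dispute their values. The upper and lower bounds on $S$ differ by the factor $F$, which fixes the exponent but not the amplitude. The states in (31) are examples at a single time, and we do not claim that the dynamics produces them. Finally, $L_0=0$ is shown to be necessary for decay into phonons. Whether and how fast an antiparallel pair does decay remains open.

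## References

1. C. F. Barenghi, H. A. J. Middleton-Spencer, L. Galantucci and N. G. Parker, AVS Quantum Sci. **5**, 025601 (2023).
2. A. S. Bradley, T. W. Neely, X. Yu and B. P. Anderson, arXiv:2607.22244.
3. R. Zamora-Zamora, O. Adame-Arana and V. Romero-Rochín, arXiv:1410.6134.
4. A. Cidrim et al., Phys. Rev. A **96**, 023617 (2017); arXiv:1704.06759.
5. S. J. Morris et al., arXiv:2604.28191.
6. A. Aftalion and T. Rivière, Phys. Rev. A **64**, 043611 (2001).
7. A. Aftalion and R. L. Jerrard, Phys. Rev. A **66**, 023611 (2002); C. R. Acad. Sci. Paris, Ser. I **336**, 713 (2003).
8. R. L. Jerrard, ESAIM Control Optim. Calc. Var. **13**, 35 (2007).
9. V. S. L'vov, S. V. Nazarenko and O. Rudenko, Phys. Rev. B **76**, 024520 (2007), Appendix B.
10. N. P. Müller, J. I. Polanco and G. Krstulovic, Phys. Rev. X **11**, 011053 (2021).
11. R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differ. Equ. **14**, 151 (2002).
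12. E. Lundh, C. J. Pethick and H. Smith, Phys. Rev. A **55**, 2126 (1997).
13. J. Bourgain, Int. Math. Res. Not. **1998**, 253.
14. A. Vargas and L. Vega, J. Math. Pures Appl. **80**, 1029 (2001); see also B. Dodson, arXiv:2004.09618.
15. R. Carles, Ann. Henri Poincaré **3**, 757 (2002).
16. C. Nore, M. Abid and M. E. Brachet, Phys. Rev. Lett. **78**, 3896 (1997).
17. S. Zelditch, Commun. Math. Phys. **90**, 1 (1983).
18. F. Bethuel and X. Zheng, J. Funct. Anal. **80**, 60 (1988).
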